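\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{A short proof of well posedness for a stochastic Leray-$\alpha$ model of Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbato, Bessaih and Ferrario showed that the 3D inviscid Leray-$\alpha$ model with a suitable transport noise has an energy controlled weak solution for every square integrable initial velocity, and that its law is unique. We give a simpler proof of this theorem. As in their work, a change of measure leads to a linear equation. We deduce pathwise uniqueness for that equation from the It\^o isometry and from the fact that a weakly continuous quadratic form has a maximum on the unit ball. No evolution equation for the covariances is needed.
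\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $p$ of an ideal incompressible fluid obey the Euler equations
\[
\partial_t v+(v\cdot\nabla)v+\nabla p=0,\qquad \operatorname{div}v=0 .
\]
Following Leray \cite{Leray}, one may let $v$ be transported by a smoothed copy $u$ of itself. The choice $u=(1-\alpha\Delta)^{-1}v$, with $\alpha>0$, gives the Leray-$\alpha$ model \cite{CHOT}. Without viscosity, the energy estimate for this model yields global weak solutions (see \cite[Appendix]{BBF}), but it does not yield their uniqueness.

Barbato, Bessaih and Ferrario \cite{BBF} considered, on the three dimensional torus, the Stratonovich perturbation
\begin{equation}\label{spde}
\left\{
\begin{array}{l}
dv+[(u\cdot\nabla)v+\nabla p]\,dt+(\circ\, dW\cdot\nabla)v=0\\
v=(1-\alpha\Delta)u\\
\operatorname{div}v=0
\end{array}
\right.
\end{equation}
where $W$ is a divergence free Wiener process with covariance proportional to $(1-\alpha\Delta)^{-2}$. Their main theorem states that, for each initial velocity in $L^2$, there is a weak solution whose energy never exceeds the initial one, and that all such solutions have the same law. It is Theorem \ref{main} below.

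The proof in \cite{BBF} uses Girsanov's theorem to absorb the nonlinear term into the noise, as had been done for a dyadic model in \cite{BFM}; according to \cite{GL}, the idea goes back to Malliavin. The difficulty then lies in pathwise uniqueness for the linear equation, because $W$ is rough in space and the solutions are too irregular for an energy estimate on their difference. In \cite{BBF} one first derives a closed infinite system of differential equations for the $3\times3$ covariance matrices of the Fourier modes. One then integrates in time, and reaches a contradiction by constructing a sequence of modes along which the top eigenvalue increases.

We know of no other proof of the theorem. The method was carried over to scalar transport equations in \cite[Section 4.2]{Gal} and \cite{GL}, again through a closed equation for the energy spectrum. For 2D models in vorticity form, pathwise uniqueness has since been obtained from finer estimates on the regularity produced by rough noise; see \cite{CM,BG,LT} and their references.

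We keep the change of measure and replace the uniqueness argument. Let $w$ be the difference of two solutions of the linear equation, and let $-A$ be the It\^o corrector. Set
\[
q(\phi)=\E\int_0^T(w(t),\phi)^2dt,\qquad M=\max_{\|\phi\|\le1}q(\phi).
\]
The It\^o isometry gives
\[
q(\phi)\le M\big(\|\phi\|^2-\|e^{-TA}\phi\|^2\big),
\]
and at a maximum point this forces $M=0$. Thus the covariance system has to be neither derived nor analysed. The remaining steps also become lighter. The corrector is handled by one application of Parseval's identity, and the Galerkin approximations satisfy the limit equation exactly on low modes. The law of the solution is given by a formula, with no appeal to an infinite dimensional Yamada--Watanabe theorem.

The ingredients have precedents. Integrating second moments in time and looking at a top eigenvalue is done, mode by mode, in \cite{BBF}. The mild formulation and the identity \eqref{loss} below underlie the Wiener chaos method of \cite{LJR,LR}. That method gives uniqueness among solutions adapted to the noise, which is not enough after a change of measure (see \cite[Section 1.1]{GL}). The operation applied to $q$ in \eqref{key} is akin to the one in the conservativity criteria for quantum dynamical semigroups \cite{CF}. What we add is the observation that maximizing $q$ over the whole unit ball closes the argument at once, for any filtration.

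The paper is arranged as follows. Section 2 introduces the operators and the two identities that we need. Section 3 recalls the model of \cite{BBF} and rewrites it with test functions. The linear equation is solved in Section 4, and the main theorem is proved in Section 5. Section 6 translates the result to the Stratonovich equation \eqref{spde}. Apart from basic Hilbert space theory and It\^o calculus, the only result used without proof is Girsanov's theorem.

\section{Functional setting}

Fix $\alpha>0$, $\sigma\ne0$ and an arbitrary $T>0$. Let $\mathbb T=(\R/2\pi\Z)^3$, with normalized Lebesgue measure, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm of $L^2$. We denote by $H$ the space of real, mean zero, divergence free vector fields in $L^2$. Its elements are the series
\[
v=\sum_k\hat v_ke^{ik\cdot x},\qquad k\cdot\hat v_k=0,\quad \hat v_{-k}=\overline{\hat v_k},\quad \|v\|^2=\sum_k|\hat v_k|^2<\infty .
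\]
The indices $h,k$ run over $\Z^3_0=\Z^3\setminus\{0\}$, we put $\hat v_0=0$, and the dot product on $\C^3$ is bilinear. Let $P_k$ be the orthogonal projection onto $k^\perp$, with $P_0=0$. The Leray projector $\Pi$ acts as $P_k$ on the $k$-th coefficient. Let $H_N\subset H$ consist of the fields with frequencies $|k|\le N$, let $\Pi_N$ be the orthogonal projection onto $H_N$, and let $\D=\bigcup_NH_N$. We set
\[
K=(1-\alpha\Delta)^{-1},\qquad \kappa=\sqrt2\,\sigma,\qquad \sigma_h=\frac{\sigma}{1+\alpha|h|^2},
\]
and note that $\sum_h\sigma_h^2<\infty$.

Let $J\subset\Z^3_0$ contain exactly one point of each pair $\{h,-h\}$. As $h$ runs over $J$ and $a$ over an orthonormal basis of $h^\perp\subset\R^3$, the fields
\begin{equation}\label{basis}
\sqrt2\,a\cos(h\cdot x),\qquad -\sqrt2\,a\sin(h\cdot x)
\end{equation}
form an orthonormal basis $\{f_j\}_{j\in\N}$ of $H$, whose linear span is $\D$. Define operators $B_j,A:\D\to\D$ by
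\[
B_j\phi=\kappa\,\Pi[(Kf_j\cdot\nabla)\phi],\qquad
\widehat{(A\phi)}_k=\Big(\sum_h\sigma_h^2|P_hk|^2P_kP_{k-h}P_k\Big)\hat\phi_k .
\]
Each $B_j$ is skew-symmetric, because $Kf_j$ is divergence free. The matrices defining $A$ are real, symmetric, nonnegative and even in $k$. Hence $A$ is a nonnegative symmetric operator of each $H_N$ into itself, and $\D$ is spanned by an orthonormal family of eigenvectors of $A$. In particular $S_t=e^{-tA}$, $t\ge0$, preserves each $H_N$ and extends to an \emph{injective} contraction of $H$.

\begin{lem}
For $\phi\in\D$ and $v\in H$,
\begin{align}
\sum_j\|B_j\phi\|^2&=2(A\phi,\phi),\label{balance}\\
(v,(Kv\cdot\nabla)\phi)&=\frac1\kappa\sum_j(v,f_j)(v,B_j\phi).\label{drift}
\end{align}
\end{lem}
\begin{proof}
Let $f_j,f_{j'}$ be the two fields \eqref{basis} attached to $(h,a)$. Then $B_j\phi$ and $B_{j'}\phi$ are the real and imaginary parts of $2\sigma_h\Pi[e^{-ih\cdot x}(a\cdot\nabla)\phi]$. By Parseval's identity,
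\[
\|B_j\phi\|^2+\|B_{j'}\phi\|^2=4\sigma_h^2\sum_k(a\cdot k)^2|P_{k-h}\hat\phi_k|^2 .
\]
Summation over $a$ turns $(a\cdot k)^2$ into $|P_hk|^2$. The result is even in $h$, as one sees by changing $k$ into $-k$. So its sum over $J$ is half of its sum over $\Z^3_0$, and this gives \eqref{balance}.

The linear functional $g\mapsto(v,(Kg\cdot\nabla)\phi)$ is bounded on $H$ and takes the value $\kappa^{-1}(v,B_j\phi)$ at $f_j$. Evaluating it at $v=\sum_j(v,f_j)f_j$ gives \eqref{drift}.
\end{proof}

Since $\frac{d}{dr}\|S_r\phi\|^2=-2(AS_r\phi,S_r\phi)$, it follows from \eqref{balance} that
\begin{equation}\label{loss}
\int_0^T\sum_j\|B_jS_r\phi\|^2dr=\|\phi\|^2-\|S_T\phi\|^2,\qquad\phi\in\D .
\end{equation}

\section{The stochastic model in Fourier components}

Filtrations are taken with their usual augmentation, and Brownian motions are always relative to the given filtration. Let $\{W'_h\}_{h\in J}$ be independent $\C^3$-valued Brownian motions, whose real and imaginary parts are independent and standard. Put $W_h=P_hW'_h$ and $W_{-h}=\overline{W_h}$ for $h\in J$. The system studied in \cite{BBF} is
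\begin{equation}\label{fourier}
\begin{split}
dY_k={}&-i\sum_h\frac{Y_h\cdot k}{1+\alpha|h|^2}P_kY_{k-h}\,dt
-i\sum_h\sigma_hP_kY_{k-h}\,d(W_h\cdot k)\\
&-\sum_h\sigma_h^2|P_hk|^2P_kP_{k-h}Y_k\,dt,\qquad Y_k(0)=\hat y_k .
\end{split}
\end{equation}
(There, $W_h\cdot k$ is written as $|P_hk|\widetilde W_{h,k}$.) The initial velocity $y\in H$ is deterministic, and the unknowns $Y_k(t)$ are the Fourier coefficients of an $H$-valued process $v(t)$.

\begin{definition}
An $H$-valued process $v$ on $[0,T]$ is energy controlled if its Fourier coefficients are continuous and adapted and, for every $t$, $\|v(t)\|\le\|y\|$ a.s.
\end{definition}

By Fatou's lemma the bound then holds a.s.\ for all $t$ simultaneously. Thus $v$ has weakly continuous paths and is progressively measurable. By its law we mean the law of $\{Y_k\}$ on $C([0,T];\C^3)^{\Z^3_0}$.

For $h\in J$ write $W_h=\sum_a(\beta_j+i\beta_{j'})a$, where again $f_j,f_{j'}$ are the fields attached to $(h,a)$. Then $\beta=\{\beta_j\}$ is a sequence of independent standard real Brownian motions; we call such a sequence a \emph{noise}. Moreover
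\begin{equation}\label{W}
W:=\sum_h\sigma_hW_he^{ih\cdot x}=\kappa\sum_j\beta_j\,Kf_j .
\end{equation}
Every noise arises in this way, since the components of $W'_h$ along $h$ play no role and can be supplied on a product space.

\begin{prp}\label{equiv}
An energy controlled process $v$ solves \eqref{fourier} if and only if, for each $\phi\in\D$, a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{NL}
(v(t),\phi)=(y,\phi)-\int_0^t(v,A\phi)\,ds
+\sum_j\int_0^t(v,B_j\phi)\Big[d\beta_j+\frac1\kappa(v,f_j)\,ds\Big].
\end{equation}
\end{prp}
\begin{proof}
The series of It\^o integrals converge unconditionally in $L^2(\Omega)$, by the energy bound, $\sum_h\sigma_h^2<\infty$ and \eqref{balance}. For $v,g\in H$ and $\phi\in\D$, Parseval's identity and $\hat g_h\cdot h=0$ give
\[
-i\sum_{k,h}(\hat g_h\cdot k)\,P_k\hat v_{k-h}\cdot\overline{\hat\phi_k}=(v,(g\cdot\nabla)\phi).
\]
Multiply \eqref{fourier} by $\overline{\hat\phi_k}$ and take the (finite) sum over $k$. With $g=Kv$, the first term on the right becomes $(v,(Kv\cdot\nabla)\phi)\,dt$. With $g=\kappa Kf_j$ and \eqref{W}, the second becomes $\sum_j(v,B_j\phi)\,d\beta_j$. The third becomes $-(v,A\phi)\,dt$. By \eqref{drift} the result is \eqref{NL}. Conversely, all terms of \eqref{fourier} are orthogonal to $k$, so the test functions with frequencies $\pm k$ recover the $k$-th equation.
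\end{proof}

\section{The linear model}

Let $\gamma=\{\gamma_j\}$ be a noise on an arbitrary filtered probability space. Replacing the square bracket in \eqref{NL} by $d\gamma_j$, we get the linear equation
\begin{equation}\label{L}
(v(t),\phi)=(y,\phi)-\int_0^t(v,A\phi)\,ds+\sum_j\int_0^t(v,B_j\phi)\,d\gamma_j,
\qquad\phi\in\D .
\end{equation}
The filtration may be larger than the one generated by $\gamma$.

\subsection{Existence of a strong solution}

As in \cite{BBF} we take a weak limit of Galerkin approximations, but we do not truncate the series defining $A$.

\begin{thm}\label{existence}
For every $y\in H$, equation \eqref{L} has an energy controlled solution on the given filtered space.
\end{thm}
\begin{proof}
Only finitely many of the operators $\Pi_NB_j$ are nonzero on $H_N$. So the linear equation
\[
dv^N=-Av^Ndt-\sum_j\Pi_NB_jv^Nd\gamma_j,\qquad v^N(0)=\Pi_Ny,
\]
has a solution in the finite dimensional space $H_N$. By skew-symmetry, $v^N$ satisfies \eqref{L} for all $\phi\in H_N$, and $(B_jv^N,v^N)=0$. It\^o's formula gives
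\[
d\|v^N\|^2=\Big(\sum_j\|\Pi_NB_jv^N\|^2-2(Av^N,v^N)\Big)dt,
\]
so $\|v^N(t)\|\le\|y\|$ by \eqref{balance}.

The progressively measurable processes bounded by $\|y\|$ form a closed, bounded, convex subset of $L^2(\Omega\times[0,T];H)$. Hence a subsequence of $v^N$ converges weakly to such a process $v$. For fixed $\phi\in\D$, each term of \eqref{L} containing the unknown is a bounded linear function of it, with values in $L^2(\Omega\times[0,T])$; for the stochastic term this follows from the It\^o isometry and \eqref{balance}. Bounded linear maps are weakly continuous, so $v$ satisfies \eqref{L} for a.e.\ $(\omega,t)$.

It remains to choose a version. Let $z_j(t)$ be the right-hand side of \eqref{L} for $\phi=f_j$. This process is continuous and adapted, and it equals $(v,f_j)$ a.e. By continuity, a.s.\ $\sum_{j\le n}z_j(t)^2\le\|y\|^2$ for all $n$ and $t$. Therefore $\sum_jz_jf_j$ is energy controlled. It coincides with $v$ a.e., so it solves \eqref{L} for all $t$.
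\end{proof}

\subsection{Pathwise uniqueness}

\begin{thm}\label{uniqueness}
Two energy controlled solutions of \eqref{L} on the same filtered space, with the same $y$ and $\gamma$, are indistinguishable.
\end{thm}
\begin{proof}
Let $w$ be their difference, and set
\[
q(\phi)=\E\int_0^T(w(t),\phi)^2dt,\qquad\phi\in H .
\]
By dominated convergence, $q$ is sequentially weakly continuous. So it attains its maximum $M$ over the closed unit ball of $H$ at some point $\psi$, and $q(\phi)\le M\|\phi\|^2$ for all $\phi\in H$.

For $\phi\in\D$ and $t\in[0,T]$ we have
\begin{equation}\label{mild}
(w(t),\phi)=\sum_j\int_0^t(w(s),B_jS_{t-s}\phi)\,d\gamma_j(s).
\end{equation}
Indeed, if $A\phi=\lambda\phi$, this is It\^o's formula for $e^{\lambda t}(w(t),\phi)$, and such eigenvectors span $\D$. Apply the It\^o isometry to \eqref{mild}, integrate in $t$, and put $r=t-s$. Using \eqref{loss} in the last step, we obtain
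\begin{equation}\label{key}
\begin{split}
q(\phi)&=\int_0^T\sum_j\E\int_0^{T-r}(w(s),B_jS_r\phi)^2\,ds\,dr
\le\int_0^T\sum_jq(B_jS_r\phi)\,dr\\
&\le M\int_0^T\sum_j\|B_jS_r\phi\|^2dr
=M\big(\|\phi\|^2-\|S_T\phi\|^2\big).
\end{split}
\end{equation}
The two ends of \eqref{key} are continuous on $H$, so the inequality between them holds for every $\phi\in H$. For $\phi=\psi$ it gives $M\|S_T\psi\|^2\le0$. If $M$ were positive, then $\psi\neq0$ and $S_T\psi=0$, whereas $S_T$ is injective. Hence $M=0$, and each of the continuous processes $(w,f_j)$ vanishes a.s.
\end{proof}

\section{The nonlinear model}

\begin{definition}
An energy controlled weak solution of \eqref{fourier} on $[0,T]$ consists of a filtered probability space, Brownian motions $\{W'_h\}_{h\in J}$ on it as in Section 3, and an energy controlled process $v$ whose Fourier coefficients satisfy \eqref{fourier} in integral form.
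\end{definition}

This is the notion of \cite[Section 5]{BBF}. By Proposition \ref{equiv}, it amounts to a noise $\beta$ and an energy controlled process $v$ satisfying \eqref{NL}.

We use Girsanov's theorem in the following form; see \cite[Theorem 10.14 and Proposition 10.17]{DPZ}.

\begin{prp}\label{girsanov}
Let $\gamma$ be a noise under a probability $\QQ$, and let $g$ be a bounded, progressively measurable, $H$-valued process. Put
\[
Z(g,\gamma)=\exp\Big(\sum_j\int_0^T(g,f_j)\,d\gamma_j-\frac12\int_0^T\|g\|^2ds\Big).
\]
Then $Z(g,\gamma)\,\QQ$ is a probability equivalent to $\QQ$, under which the processes $\gamma_j-\int_0^\cdot(g,f_j)\,ds$ form a noise on $[0,T]$.
\end{prp}

Recall that stochastic integrals and limits in probability are unaffected by an equivalent change of measure. We can now prove the main theorem of \cite{BBF}.

\begin{thm}\label{main}
For every $y\in H$ and $T>0$, system \eqref{fourier} has an energy controlled weak solution on $[0,T]$, and any two such solutions have the same law.
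\end{thm}
\begin{proof}
Let $\mu$ be the law of a noise on $C([0,T];\R)^{\N}$, and let $\omega$ be the coordinate process, with its augmented natural filtration. On this space Theorem \ref{existence} gives a solution $V$ of \eqref{L} driven by $\omega$. Put $R=Z(V/\kappa,\omega)$. After a change on a null set, $V$ and $R$ are Borel functions of $\omega$.

\emph{Existence.} Under the probability $R\,\mu$, the processes $\beta_j=\omega_j-\kappa^{-1}\int_0^\cdot(V,f_j)\,ds$ form a noise, and $V$ is still energy controlled. Equation \eqref{L} for $(V,\omega)$ is equation \eqref{NL} for $(V,\beta)$.

\emph{Uniqueness.} Let $(v,\beta)$ be any energy controlled solution of \eqref{NL}, under a probability $\PP$. Set
\[
\gamma_j=\beta_j+\frac1\kappa\int_0^\cdot(v,f_j)\,ds,\qquad \QQ=Z(-v/\kappa,\beta)\,\PP .
\]
Under $\QQ$ the sequence $\gamma$ is a noise, and $v$ solves \eqref{L}. The process $V(\gamma)$ is energy controlled and also solves \eqref{L}. Indeed, $\gamma$ has law $\mu$, and It\^o integrals of continuous processes are limits in probability of Riemann sums, so they are preserved when $\gamma$ is substituted for $\omega$. By Theorem \ref{uniqueness}, $v=V(\gamma)$. Consequently
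\[
\frac{d\PP}{d\QQ}=Z(-v/\kappa,\beta)^{-1}=Z(v/\kappa,\gamma)=R(\gamma).
\]
For every bounded measurable function $F$ of the path we conclude that
\[
\E^{\PP}F(v)=\E^{\QQ}\big[F(V(\gamma))R(\gamma)\big]=\int F(V)\,R\,d\mu ,
\]
and the last expression does not depend on the solution.
\end{proof}

\begin{remark}
The dimension and the order of the filter were used only to ensure $\sum_h\sigma_h^2<\infty$. The same proof works on the torus of any dimension $d\ge2$, with $K=(1-\alpha\Delta)^{-\theta}$ and $\sigma_h=\sigma(1+\alpha|h|^2)^{-\theta}$, whenever $\theta>d/4$. This covers the extensions mentioned at the end of \cite[Section 5]{BBF}.
\end{remark}

\section{The formulation as an SPDE}

The proof of the main theorem is complete. We now check that \eqref{NL} is the It\^o form of \eqref{spde}, with $W$ given by \eqref{W}. The sign in front of the noise is immaterial, since $-\beta$ is a noise as well.

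\begin{definition}
An energy controlled process $v$ solves \eqref{spde} with $v(0)=y$ if, for every smooth $\phi\in H$,
\begin{equation}\label{strat}
(v(t),\phi)=(y,\phi)+\int_0^t(v,(Kv\cdot\nabla)\phi)\,ds+\sum_j\int_0^t(v,B_j\phi)\circ d\beta_j .
\end{equation}
Here each $(v,\phi)$ is a continuous semimartingale, and the last term is the series of It\^o integrals plus $\frac12\sum_j[(v,B_j\phi),\beta_j]$, the latter series converging to a continuous process of finite variation.
\end{definition}

The other terms of \eqref{strat} are continuous in $\phi$ for the $C^1$ norm, uniformly on $\Omega\times[0,T]$. So the stochastic term, and with it the identity, extend by continuity to test functions of class $C^1$. Time continuity of $v$ in $H$ refers to the weak topology. This is what the continuity of the Fourier coefficients provides, both here and in \cite{BBF}.

\begin{prp}
For an energy controlled process, \eqref{strat} and \eqref{NL} are equivalent.
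\end{prp}
\begin{proof}
Let $f_j$ be attached to $(h,a)$. Since $a\cdot h=0$, the derivative $a\cdot\nabla$ commutes with multiplication by $\cos(h\cdot x)$ and $\sin(h\cdot x)$, as well as with $\Pi$. In terms of Sobolev norms, this gives
\[
\|B_j\phi\|\le2|\sigma_h|\,\|\phi\|_{H^1},\qquad \|B_j^2\phi\|\le4\sigma_h^2\|\phi\|_{H^2}.
\]
Thus $\sum_jB_j^2\phi$ converges absolutely in $H$. For $\phi\in\D$ its sum is $-2A\phi$, by skew-symmetry and polarization of \eqref{balance}. By the same bounds, this identity, \eqref{drift} and \eqref{NL} extend from $\D$ to all smooth $\phi\in H$.

Either of the two equations, applied to the test function $B_j\phi$, yields
\[
[(v,B_j\phi),\beta_j](t)=\int_0^t(v,B_j^2\phi)\,ds .
\]
Half the sum of these brackets is $-\int_0^t(v,A\phi)\,ds$. In view of \eqref{drift}, each equation therefore implies the other.
\end{proof}

Theorem \ref{main} now takes the following form.

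\begin{thm}
For every $y\in H$ and $T>0$ there are a filtered probability space, a noise and an energy controlled process solving \eqref{spde} on $[0,T]$ with $v(0)=y$. The law of such a process is uniquely determined by $y$.
\end{thm}

\end{document}
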